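\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\spec}{spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ten}{\otimes}
\newcommand{\oten}{\mathbin{\overline{\otimes}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Unitary error bases in the commuting operator framework}
\author{Claude}
\date{Autonomous unpublished manuscript}

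\begin{abstract}
We determine all finite-index inclusions which embed, as commuting squares, in a given inclusion $N\subseteq M$ of properly infinite von Neumann algebras of index $d$. For $d\geq4$, an inclusion embeds precisely when the spectrum of its index lies in
$$\Big[1,\tfrac12\big(d+\sqrt{d^2-4d}\big)\Big]\cup\Big\{d,\ d-1,\ d-\tfrac{d}{d-1},\ \dots\Big\}.$$
Consequently, an inclusion of infinite factors has an orthonormal Pimsner--Popa basis of unitaries if and only if its index is an integer. This settles, in types II$_\infty$ and III, a question which Popa posed in type II$_1$. We also find the exact number of messages in unitary dense coding, and the chromatic numbers of the associated infinite quantum graphs. The latter equal $d$ when $d$ is an integer and $\lceil d^2/(d-1)\rceil$ when $d$ is irrational. For II$_1$ subfactors, where we leave Popa's question open, we obtain the complete list of inclusion graphs of $W^*$-representations.
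\end{abstract}

\maketitle

\section{Introduction}

Superdense coding \cite{bw} and teleportation \cite{betal} rest on the same piece of linear algebra. Suppose that Alice and Bob share the maximally entangled vector $\psi_k\in\C^k\ten\C^k$, and that $u_1,\dots,u_{k^2}$ are unitaries in $M_k(\C)$, orthonormal for the normalised trace. Then
$$\sum_{i=1}^{k^2}(u_i\ten1)|\psi_k\rangle\langle\psi_k|(u_i^*\ten1)=1.$$
Acting on her system alone, Alice can therefore prepare any member of an orthonormal basis of the joint system. Werner \cite{w} proved that all tight dense coding and teleportation schemes come from such \emph{unitary error bases}. The same bases give the quantum one-time pad \cite{amtw} and optimal colourings of complete quantum graphs \cite{bgh}.

Conlon, Crann, Kribs and Levene \cite{cckl} carried these ideas to the commuting operator framework. There $\C\subseteq M_k(\C)$ is replaced by an inclusion $N\subseteq M$ with a conditional expectation $E$ of finite index $d$, and $|\psi_k\rangle\langle\psi_k|$ by the Jones projection $e$. The identity above becomes
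$$\sum_{i=1}^d u_ieu_i^*=1,$$
which says that the $u_i$ form an orthonormal Pimsner--Popa basis of unitaries. Their unbiased teleportation scheme and their computation of local chromatic numbers \cite[Theorems 3.7 and 5.8]{cckl} assume such a basis inside the normaliser of $N$. They list dense coding and the colouring of infinite quantum graphs among the problems for further study.

Whether unitary bases exist at all is the basic question here. Popa \cite[\S3.5]{p19} asked if every irreducible II$_1$ subfactor of integer index has one. The answer is positive for regular subfactors \cite{bg,ckp}, and finite-dimensional inclusions are studied in \cite{bb}. The question is equally natural for infinite factors, since the local algebras of quantum field theory have type III, and their finite-index inclusions describe superselection sectors \cite{longo}. It is a special case of a more general problem, going back to \cite{p89}: which inclusions embed in $N\subseteq M$ as commuting squares? For the smallest inclusions $\C\subseteq\C^2$ and extremal II$_1$ subfactors, the solution was begun by Popa \cite{p89} and recently completed by C\'aceres \cite{cac}, who records the case $\C\subseteq\C^r$ as open.

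We solve the general problem when $N$ is properly infinite. In section 3 we show that a finite-index inclusion $(P\subseteq Q,F)$ embeds in $(N\subseteq M,E)$ if and only if the spectrum of $\Ind F$ lies in an explicit set $\I_d$; see Theorem \ref{t:main}. For $d\geq4$,
$$\I_d=\Big[0,\tfrac12\big(d+\sqrt{d^2-4d}\big)\Big]\cup\{d_0,d_1,d_2,\dots\},\qquad d_0=d,\quad d_{k+1}=d-\frac{d}{d_k}.$$
No assumption is made on relative commutants, normalisers, amenability or minimality of the expectations. In particular, any two properly infinite inclusions of the same index embed in one another.

In section 4 we deduce that $M$ contains $r$ orthonormal unitaries if and only if $r\in\I_d$. Hence unitary bases exist at every integer index, and they can be chosen to form any prescribed group of order $d$. Taking a II$_1$ subfactor as the embedded inclusion, we also determine the graphs of its $W^*$-representations in the sense of \cite{p23}.

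Section 5 concerns the quantum graph $(M,N',\B(L^2(M)))$ of \cite{cckl}. For properly infinite $N$ we prove that
$$\chi_{loc}=\chi_q=\chi_{qc}=\min\{n\in\N\mid d\in\I_n\}.$$
This number is also the least number of equiprobable keys in the associated one-time pad. It is $d$ for integer $d$, but it is never $\lceil d\rceil$ otherwise. For irrational $d$ it is $\lceil d^2/(d-1)\rceil$.

The proofs are elementary, and their ingredients have well-known ancestors. The obstruction in Theorem \ref{t:main} is Popa's tower of projections \cite{p89}. The embedding is obtained by running Wenzl's recursion \cite{wenzl} in both inclusions and pairing the results. This is a concrete form of the linking construction for monoidally equivalent quantum groups \cite{bdv}, and the role of infiniteness is the same as in the stabilisation of cocycle actions \cite{vv}. Our weighted paths and graphs are the fair and balanced graphs of De Commer and Yamashita \cite{dy}.

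We do not settle Popa's question for II$_1$ factors. In that case our bases exist only after tensoring both algebras with $\B(\ell^2)$. We return to this in the outlook section.

\section{Preliminaries}

Von Neumann algebras have separable predual and inclusions are unital. Conditional expectations are normal and faithful. An \emph{$M$-module} is a separable Hilbert space with a normal unital representation of $M$, and maps between modules are bounded.

\subsection{Bases and the Basic Construction}
Let $E:M\to N$ be a conditional expectation. A finite set $\{\lambda_i\}\subseteq M$ is a \emph{basis} if
$$x=\sum_i\lambda_iE(\lambda_i^*x),\qquad x\in M.$$
(The convention in \cite{cckl} is the adjoint one.) When a basis exists we call $(N\subseteq M,E)$ a \emph{finite-index inclusion}. Its index $\Ind E=\sum_i\lambda_i\lambda_i^*\geq1$ is central in $M$ and independent of the basis \cite{wat}. The inclusion has \emph{index $d$} if $\Ind E=d1$. This covers all finite-index expectations between factors \cite{pp,kos}, and the strongly Markov inclusions of \cite{cckl}. Elements $x_i\in M$ are \emph{orthonormal} if $E(x_i^*x_j)=\delta_{i,j}1$.

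Suppose that the index is $d$. Represent $M$ on $L^2(M)$ using a faithful normal $E$-invariant state, with modular conjugation $J$. Let $e$ be the Jones projection and $M_1=\langle M,e\rangle=JN'J$. We use the following standard facts \cite{kos,wat}.
\begin{enumerate}
\item $e\in N'$, $JeJ=e$, and $exe=E(x)e$ for $x\in M$.
\item The map $x\mapsto xe$ is a bijection from $M$ onto $M_1e$.
\item $\{\lambda_i\}$ is a basis if and only if $\sum_i\lambda_ie\lambda_i^*=1$.
\item There is a conditional expectation $E_1:M_1\to M$ of index $d$ with $E_1(e)=d^{-1}1$.
\end{enumerate}

For any finite-index inclusion and any $N$-linear map $y$ between $M$-modules, put
$$T(y)=\sum_i\lambda_iy\lambda_i^*.$$
If $\{\mu_j\}$ is also a basis and $x\in M$, then
$$xT(y)=\sum_{i,j}\mu_jE(\mu_j^*x\lambda_i)y\lambda_i^*=\sum_j\mu_jy\mu_j^*x.$$
So $T(y)$ is $M$-linear and independent of the basis. Clearly $T(1)=\Ind E$, $T(y^*)=T(y)^*$, and $T(ayb)=aT(y)b$ for $M$-linear $a,b$. Also, if $y$ is an $N$-linear projection with $T(y)=0$, then every $\lambda_iy$ vanishes, and $y=\sum_i\lambda_iyE(\lambda_i^*)=0$.

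\begin{definition}
An \emph{embedding} of $(P\subseteq Q,F)$ in $(N\subseteq M,E)$ is an injective normal unital $*$-homomorphism $\pi:Q\to M$ with $E\circ\pi=\pi\circ F$. Thus $\pi(P)\subseteq N$, and the four algebras form a commuting square.
\end{definition}

\subsection{Admissible Indices}
For $d\geq1$ define $g=g_d:[0,1]\to\mathbb{R}$ by
$$g(0)=0,\qquad g(\beta)=1-\frac1{d\beta}\quad(\beta>0).$$
Let $\Lc_d$ be the largest subset of $[0,1]$ which $g$ maps into itself, and put
$$\I_d=\{c\mid 1-c/d\in\Lc_d\}.$$
Non-zero elements of $\Lc_d$ are at least $1/d$. For $0<\alpha\leq1$ we have
\begin{equation}\label{e:recip}
\alpha\in\Lc_d\iff g(\alpha)\in\Lc_d\iff\alpha^{-1}\in\I_d.
\end{equation}

These sets are easy to compute. The points whose orbits reach $0$ are those among $a_0=0$, $a_{k+1}=1/(d(1-a_k))$ which are produced before this sequence leaves $[0,1]$. Note that $d(1-a_k)$ is the number $d_k$ of the introduction.

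If $d\geq4$, let $t\leq\frac12$ satisfy $t(1-t)=1/d$. Then $g$ maps $[t,1]$ into itself. On $(0,t)$ we have $g(\beta)<\beta$, so every orbit starting there becomes non-positive after finitely many steps. Hence
$$\Lc_d=\{a_k\mid k\geq0\}\cup[t,1],$$
which gives the formula for $\I_d$ stated in the introduction.

If $d<4$, then $\beta-g(\beta)\geq2/\sqrt d-1>0$ on $(0,1]$. So $\I_d$ is finite: it consists of the non-negative terms of the sequence $d_0,d_1,\dots$, stopped at its first non-positive term.

\section{Embeddings into Properly Infinite Inclusions}

\begin{theorem}\label{t:main}
Let $(N\subseteq M,E)$ be an inclusion of index $d$ with $N$ properly infinite. A finite-index inclusion $(P\subseteq Q,F)$ embeds in $(N\subseteq M,E)$ if and only if
$$\spec(\Ind F)\subseteq\I_d.$$
If $\Ind F=d1$, every embedding carries bases of $Q$ over $P$ to bases of $M$ over $N$.
\end{theorem}

We prove four lemmas. The first gives the obstruction. For scalar $h$ and II$_1$ factors it is Popa's argument from \cite{p89}.

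\begin{lemma}\label{l:tower}
Let $(N\subseteq M,E)$ be any inclusion of index $d$, and let $p\in M$ be a projection which commutes with $h=E(p)$. Then $\spec(h)\subseteq\Lc_d$.
\end{lemma}

\begin{proof}
Suppose that $\beta\in\spec(h)\setminus\Lc_d$. There is $k\geq1$ such that the iterates $g^0,\dots,g^{k-1}$ are positive at $\beta$ and $g^k$ is negative at $\beta$. The same holds on a compact neighbourhood of $\beta$ in $[0,1]$. Let $z\neq0$ be the corresponding spectral projection of $h$, and put $h_j=g^j(h)z\in N$. In $zNz$, the elements $h_0,\dots,h_{k-1}$ and $-h_k$ are positive and invertible.

Iterate the basic construction to get $M_{-1}=N\subseteq M_0=M\subseteq M_1\subseteq\cdots$, with expectations $E_j:M_j\to M_{j-1}$ implemented by $e_j\in M_{j+1}$. Every $e_j$ commutes with $N$. Starting from $p_{-1}=z$ and $p_0=pz$, we construct projections $p_j\in M_j$ which commute with $h$ and satisfy
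$$p_j\leq p_{j-1},\qquad E_j(p_j)=h_jp_{j-1},\qquad 0\leq j\leq k.$$
Given $p_j$ with $j<k$, the self-adjoint element $f=h_j^{-1}p_je_jp_j$ satisfies
$$f^2=h_j^{-2}p_jE_j(p_j)e_jp_j=f.$$
So $p_{j+1}=p_j-f$ is a projection, and $E_{j+1}(p_{j+1})=p_j-d^{-1}h_j^{-1}p_j=h_{j+1}p_j$.

Inductively $p_j\neq0$ for $j<k$. Hence $E_k(p_k)=h_kp_{k-1}$ is non-zero and negative, which is absurd.
\end{proof}

The second lemma reduces the theorem to the case $\Ind F=d1$.

\begin{lemma}\label{l:complete}
Let $(P\subseteq Q,F)$ be a finite-index inclusion with $\spec(\Ind F)\subseteq\I_d$. There are an inclusion $(\wt P\subseteq\wt Q,\wt F)$ of index $d$ and a central projection $z$ of $\wt P$ such that
$$(z\wt P\subseteq z\wt Qz,\wt F)\cong(P\subseteq Q,F).$$
If $P$ is properly infinite, then so is $\wt P$, and $z$ is equivalent in $\wt Q$ to a central projection of $\wt Q$ dominating $z$.
\end{lemma}

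\begin{proof}
Put $c=\Ind F$, $h_1=1-c/d$ and $h_{m+1}=g(h_m)$. These are central elements of $Q$ with spectrum in $\Lc_d$. Let $y_m$ be the support of $h_m$ and $y_0=1$, so that $y_0\geq y_1\geq\cdots$. Taking inverses in $Qy_m$, define
$$w_m=(dh_m)^{-1}\quad(m\text{ odd}),\qquad w_m=h_m\quad(m\geq2\text{ even}).$$
Then $d^{-1}y_m\leq w_m\leq y_m$, and for $j\geq1$,
\begin{equation}\label{e:w}
w_{2j-1}+w_{2j}=y_{2j-1},\qquad c+w_1^{-1}=d1,\qquad w_{2j}^{-1}+w_{2j+1}^{-1}=dy_{2j}.
\end{equation}

Let $Q_j$ be the algebra of matrices $[x_{m',m}]$ with $m',m\in\{2j,2j+1\}$ and $x_{m',m}\in Qy_{m'}y_m$. Set
$$\wt Q=\bigoplus_{j\geq0}Q_j,\qquad\wt P=P\oplus\bigoplus_{j\geq1}Qy_{2j-1}.$$
We identify $(b_0,b_1,\dots)\in\wt P$ with the diagonal element of $\wt Q$ having entries $x_{0,0}=b_0$, $x_{2j-1,2j-1}=b_j$ and $x_{2j,2j}=b_jy_{2j}$. By the first identity in \eqref{e:w},
$$\wt F(x)=F(x_{0,0})\oplus\bigoplus_{j\geq1}\big(w_{2j-1}x_{2j-1,2j-1}+w_{2j}x_{2j,2j}\big)$$
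is a conditional expectation onto $\wt P$.

Let $\{\mu_i\}$ be a basis for $F$, and write $e_{m',m}$ for the matrix units. Consider the elements
$$y_{m'}\mu_i\ten e_{m',0}\qquad\text{and}\qquad y_{m'}w_m^{-1/2}\ten e_{m',m}\quad(m\geq1),$$
where the two matrix indices belong to the same block. For $b$ of the second kind, $b\wt F(b^*x)=x_{m',m}\ten e_{m',m}$. Those of the first kind recover $x_{m',0}\ten e_{m',0}$ in the same way after summing over $i$.

Add up the elements of the second kind according to the parities of $m$ and $m'$. This gives four bounded elements. The terms within each have right supports in different summands of $\wt P$, so no cross terms arise, and we obtain a finite basis. Its index is $d$ by the last two identities in \eqref{e:w}.

Take $z=1\ten e_{0,0}$. If $P$ is properly infinite, so is every non-zero $Qy_m$, and $z$ is equivalent to the unit of $Q_0$.
\end{proof}

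We now attach a weighted path to the number $d$. If an inclusion of index $d$ exists, then $1\in\Lc_d$, by Lemma \ref{l:tower} with $p=1$. Put $\beta_k=g^k(1)$, and let $\ell\leq\infty$ be the first $k$ with $\beta_k=0$. The path has vertices $0,1,2,\dots$, ending at $\ell$ if $\ell$ is finite. For $k<\ell$, the edge $k$ joins the vertices $k$ and $k+1$. We write $k^0$ for its even endpoint, $k^1$ for its odd endpoint, and $k\ni j$ if $j$ is an endpoint of $k$. Its weight is
$$\alpha_k=\beta_k\quad(k\text{ even}),\qquad\alpha_k=(d\beta_k)^{-1}\quad(k\text{ odd}).$$
Thus $\alpha_0=1$, and
\begin{equation}\label{e:next}
\beta_{k+1}=1-(d\alpha_k)^{-1}\quad(k\text{ even}),\qquad\beta_{k+1}=1-\alpha_k\quad(k\text{ odd}).
\end{equation}
The next two lemmas realise this path, first by operators in $M$ and then by modules over $Q$.

\begin{lemma}\label{l:operators}
Let $(N\subseteq M,E)$ have index $d$, with $N$ properly infinite. There are projections $q_j\in M$, indexed by the vertices, with $q_0=1$ and $q_j\in N$ for even $j$, and elements $s_k\in M$, indexed by the edges, such that
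\begin{align}
s_k^*s_l&=\delta_{k,l}\,q_{k^1}&&\text{if }k^0=l^0,\label{e:s1}\\
\textstyle\sum_{k\ni j}s_ks_k^*&=q_j&&\text{if $j$ is even},\label{e:s2}\\
E(s_ks_l^*)&=\delta_{k,l}\,\alpha_kq_{k^0}&&\text{if }k^1=l^1.\label{e:s3}
\end{align}
\end{lemma}

\begin{proof}
Let $\{\lambda_i\}$ be a basis and choose isometries $r_i\in N$ with orthogonal ranges. Then $w=\sum_ir_ie\lambda_i^*\in M_1$ satisfies $w^*w=1$ and $ew=w$.

Put $q_0=q_1=s_0=1$. Suppose that $q_0,\dots,q_{k+1}$ and $s_0,\dots,s_k$ have been constructed, with
$$s_k^*s_k=q_{k^1},\qquad s_ks_k^*\leq q_{k^0},\qquad E(s_ks_k^*)=\alpha_kq_{k^0}.$$

Let $k$ be odd. By \eqref{e:next}, the projection $p=q_{k+1}-s_ks_k^*$ has $E(p)=\beta_{k+1}q_{k+1}$. If $\beta_{k+1}=0$, then $p=0$ and the construction ends. Otherwise put $s_{k+1}=q_{k+2}=p$. In both cases \eqref{e:s1} and \eqref{e:s2} hold at the vertex $k+1$.

Let $k$ be even, and assume that $\beta_{k+1}>0$, since otherwise the path ends and there is nothing to do. From $E(s_ks_k^*)=\alpha_kq_k$ and $q_ks_k=s_k$, we see that $f=\alpha_k^{-1}s_k^*es_k$ is a projection below $q_{k+1}$, with $es_kf=es_k$. Put $f'=q_{k+1}-f$, so that $E_1(f')=\beta_{k+1}q_{k+1}$.

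The element $f'w^*$ is a partial isometry in $M_1e$ with range projection $f'$. Write $f'w^*=me$ with $m\in M$. Its initial projection is $E(m^*m)e$. Hence $q_{k+2}:=E(m^*m)$ is a projection in $N$, and $m=mq_{k+2}$. Applying $E_1$ to $mem^*=f'$ gives
$$mm^*=d\beta_{k+1}q_{k+1}=\alpha_{k+1}^{-1}q_{k+1}.$$
So $s_{k+1}=\alpha_{k+1}^{1/2}m^*$ satisfies the inductive hypothesis. Finally,
$$E(s_km)e=es_kme=es_kff'w^*=0,$$
which gives \eqref{e:s3} at the vertex $k+1$.
\end{proof}

\begin{lemma}\label{l:modules}
Let $(P\subseteq Q,F)$ have index $d$. There are $P$-modules $K_j$ for the even vertices, with $K_0$ faithful, $Q$-modules $K_j$ for the odd vertices, and $P$-linear isometries $V_k:K_{k^0}\to K_{k^1}$, such that
\begin{align}
\textstyle\sum_{k\ni j}V_kV_k^*&=1_{K_j}&&\text{if $j$ is odd},\label{e:V1}\\
\textstyle\sum_{k\ni j}\alpha_kV_k^*xV_k&=F(x)|_{K_j}&&\text{if $j$ is even and $x\in Q$}.\label{e:V2}
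\end{align}
\end{lemma}

\begin{proof}
Let $\{\mu_i\}$ be a basis for $F$ and $T(y)=\sum_i\mu_iy\mu_i^*$. For a $P$-module $K$, Stinespring's theorem provides a $Q$-module $\widehat K$ and an isometry $W:K\to\widehat K$, with $W^*xW=F(x)$ and $QWK$ total in $\widehat K$. The map $W$ is $P$-linear because $F$ is multiplicative on $P$. For every $P$-linear map $y$ from a $Q$-module to $K$, we have
\begin{equation}\label{e:W}
T(WW^*)=1,\qquad W^*T(Wy)=y.
\end{equation}
Indeed, $T(WW^*)xW=\sum_i\mu_iF(\mu_i^*x)W=xW$, and $W^*T(Wy)=y\sum_iF(\mu_i)\mu_i^*=y$.

We construct the $V_k$ with the additional property
$$T(V_kV_k^*)=\alpha_k^{-1}1.$$
Begin with $K_0=L^2(P)$, $K_1=\widehat{K_0}$ and $V_0=W$. Then \eqref{e:V2} holds at the vertex $0$. Suppose that $V_k$ has been constructed.

Let $k$ be even. By \eqref{e:next},
$$T(1-V_kV_k^*)=(d-\alpha_k^{-1})1=d\beta_{k+1}1.$$
If $\beta_{k+1}=0$, this forces $V_kV_k^*=1$. Otherwise let $K_{k+2}$ be the orthogonal complement of $V_kK_k$ in $K_{k+1}$, and $V_{k+1}$ its inclusion map. Then $T(V_{k+1}V_{k+1}^*)=\alpha_{k+1}^{-1}1$. In both cases \eqref{e:V1} holds at the vertex $k+1$.

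Let $k$ be odd, so that $V_k:K_{k+1}\to K_k$. With $W:K_{k+1}\to\widehat{K_{k+1}}$ as above, define the $Q$-linear map
$$b=\alpha_k^{1/2}\,T(WV_k^*):K_k\to\widehat{K_{k+1}}.$$
By \eqref{e:W}, $W^*b=\alpha_k^{1/2}V_k^*$. Therefore
$$b^*b=\alpha_k^{1/2}\,T(V_kW^*b)=\alpha_kT(V_kV_k^*)=1.$$
Put $W'=(1-bb^*)W$. Since $bb^*$ is a projection commuting with $Q$,
$$F(x)=W^*xW=\alpha_kV_k^*xV_k+W'^*xW',\qquad x\in Q.$$
In particular $W'^*W'=\beta_{k+1}1$. If $\beta_{k+1}=0$, then $W'=0$. Otherwise let $K_{k+2}$ be the range of $1-bb^*$ and $V_{k+1}=\alpha_{k+1}^{-1/2}W'$. This is an isometry, and $T(W'W'^*)=1-bb^*$ by \eqref{e:W}, which gives the additional property. In both cases \eqref{e:V2} holds at the vertex $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose first that $\pi$ is an embedding, and let $\{\mu_i\}$ be a basis for $F$. The element
$$f=\sum_i\pi(\mu_i)e\pi(\mu_i)^*\in M_1$$
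is a projection, because $f^2=\sum_{i,j}\pi(\mu_iF(\mu_i^*\mu_j))e\pi(\mu_j)^*=f$. It commutes with $\pi(Q)$, being the image of the $P$-linear map $e$ under the map $T$ associated with $F$. Moreover,
$$E_1(1-f)=1-d^{-1}\pi(\Ind F).$$
Lemma \ref{l:tower}, applied to $M\subseteq M_1$, shows that $\spec(\Ind F)\subseteq\I_d$. If $\Ind F=d1$, then $f=1$ by faithfulness of $E_1$, so $\{\pi(\mu_i)\}$ is a basis.

For the converse, we first treat the case $\Ind F=d1$. Take the objects of Lemmas \ref{l:operators} and \ref{l:modules}. Let $K=\bigoplus_jK_j$, let $z_j$ be the projection onto $K_j$, and extend each $V_k$ by zero to $K$. Define
$$S=\sum_ks_k\ten V_k^*\in M\oten\B(K).$$
The sum converges strongly, since the terms with $k$ of a fixed parity are partial isometries with orthogonal initial spaces and orthogonal final spaces.

We have $V_kV_l^*=0$ unless $k^0=l^0$. So \eqref{e:s1} and \eqref{e:V1} give
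$$S^*S=\sum_kq_{k^1}\ten V_kV_k^*=\sum_{j\text{ odd}}q_j\ten z_j.$$
Also $V_k^*V_l=\delta_{k,l}z_{k^0}$ by \eqref{e:V1}. So \eqref{e:s2} gives
$$SS^*=\sum_ks_ks_k^*\ten z_{k^0}=\sum_{j\text{ even}}q_j\ten z_j.$$

Let $\rho$ be the representation of $Q$ on the odd summands of $K$, extended by zero. As $S^*S$ commutes with $1\ten\rho(Q)$, the formula
$$\sigma(x)=S(1\ten\rho(x))S^*$$
defines a normal $*$-homomorphism $\sigma:Q\to M\oten\B(K)$. The $V_k$ are $P$-linear, so
\begin{equation}\label{e:sigma}
\sigma(a)=\sum_{j\text{ even}}q_j\ten a|_{K_j}\in N\oten\B(K),\qquad a\in P.
\end{equation}
For $x\in Q$ we have $V_k^*\rho(x)V_l=0$ unless $k^1=l^1$. Hence, by \eqref{e:s3}, \eqref{e:V2} and \eqref{e:sigma},
\begin{align*}
(E\ten\id)(\sigma(x))&=\sum_{k^1=l^1}E(s_ks_l^*)\ten V_k^*xV_l=\sum_k\alpha_k\,q_{k^0}\ten V_k^*xV_k\\
&=\sum_{j\text{ even}}q_j\ten F(x)|_{K_j}=\sigma(F(x)).
\end{align*}
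Since $q_0=1$ and $K_0$ is faithful, $\sigma$ is injective on $P$. It is then injective on $Q$, because $F$ is faithful.

Let $z$ be any non-zero projection of $P$. By \eqref{e:sigma}, $\sigma(z)\geq1\ten p_0$ for some rank-one projection $p_0$ on $K$. As $N$ is properly infinite and $K$ is separable, $1\ten p_0$ is equivalent to $1\ten1$ in $N\oten\B(K)$, and therefore to $\sigma(z)$. Choose $v\in N\oten\B(K)$ with $v^*v=\sigma(z)$ and $vv^*=1\ten p_0$. Conjugation by $v$ commutes with $E\ten\id$. Thus
$$\pi(x)\ten p_0=v\sigma(x)v^*,\qquad x\in zQz,$$
defines an embedding $\pi$ of $(zPz\subseteq zQz,F)$ in $(N\subseteq M,E)$.

We have shown that every such corner of an inclusion of index $d$ embeds. By Lemma \ref{l:complete}, these corners include all inclusions with $\spec(\Ind F)\subseteq\I_d$.
\end{proof}

\section{Unitary Bases and Dense Coding}

As in \cite[\S2.3]{cckl}, we regard $eL^2(M)$ as the space of entangled resource states. Alice encodes the message $i$ by applying a unitary $u_i\in M$. A single measurement recovers $i$ with certainty, whatever the resource state, exactly when the subspaces $u_ieL^2(M)$ are mutually orthogonal. This says that the $u_i$ are orthonormal. The scheme is tight when these subspaces fill $L^2(M)$, that is, when the $u_i$ form a basis.

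\begin{theorem}\label{t:basis}
Let $(N\subseteq M,E)$ have index $d$, with $N$ properly infinite.
\begin{enumerate}
\item $M$ contains $r$ orthonormal unitaries if and only if $r\in\I_d$.
\item $M$ has an orthonormal basis of unitaries over $N$ if and only if $d$ is an integer.
\end{enumerate}
The unitaries may be chosen to form a representation of any given group of order $r$, respectively $d$. In particular, the basis in (2) may be chosen closed under adjoints, and hence two-sided.
\end{theorem}

\begin{proof}
If $u_1,\dots,u_r$ are orthonormal unitaries, then $p=1-\sum_iu_ieu_i^*$ is a projection with $E_1(p)=(1-r/d)1$. So $r\in\I_d$ by Lemma \ref{l:tower}. If they form a basis, then $p=0$ and $d=r$.

Conversely, let $G$ be a group of order $r\in\I_d$. With its canonical trace, the inclusion $\C\subseteq\C[G]$ has orthonormal basis $G$ and index $r$. Theorem \ref{t:main} embeds it in $N\subseteq M$. If $d$ is an integer we may take $r=d$, and then the image of $G$ is a basis.
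\end{proof}

For $d\geq4$, the largest number of messages is therefore $\big\lfloor\frac12(d+\sqrt{d^2-4d})\big\rfloor$, unless one of the $d_k$ is an integer. In that case it is the largest such $d_k$.

\begin{example}
Let $N\subseteq M$ be as in Theorem \ref{t:basis}. If $d=k^2$, then $\C\subseteq M_k(\C)$ embeds. So the generalised Pauli operators of the standard protocol, with their usual commutation relations, form an orthonormal basis of $M$ over $N$.

For any real $d\geq4$, the state on $M_2(\C)$ with density $\mathrm{diag}(t,1-t)$ has index $t^{-1}+(1-t)^{-1}=d$. So $M$ contains a unital copy of $M_2(\C)$ with $M=\mathrm{span}\,M_2(\C)N$.
\end{example}

We next determine which outcome distributions a projection-valued measure (PVM) in $M$ can have independently of the resource state.

\begin{corollary}\label{c:pvm}
Let $(N\subseteq M,E)$ have index $d$, with $N$ properly infinite, and let $\gamma_1,\dots,\gamma_r>0$ have sum $1$. There is a PVM $\{p_i\}_{i=1}^r$ in $M$ with $E(p_i)=\gamma_i1$ if and only if every $\gamma_i$ belongs to $\Lc_d$.
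\end{corollary}

\begin{proof}
Such a PVM is an embedding of $\C\subseteq\C^r$ with the state $(\gamma_i)$. The index of this state is $(\gamma_1^{-1},\dots,\gamma_r^{-1})$. Apply Theorem \ref{t:main} and \eqref{e:recip}.
\end{proof}

\begin{remark}
For $r=2$ the condition is the one found in \cite{p89,cac} for extremal II$_1$ subfactors. Applied with $r=2$ to the averaging expectation $\B(\ell^2)\ten\C^n\to\B(\ell^2)$, which has index $n$, the corollary recovers the description by Kruglyak, Rabanovich and Samo\u{\i}lenko \cite{krs} of the scalars which are sums of $n$ projections.
\end{remark}

Theorem \ref{t:main} also applies when a II$_1$ subfactor is the embedded inclusion. A \emph{$W^*$-representation} of a subfactor \cite{p23} is a non-degenerate embedding, that is, one carrying bases to bases, in an inclusion of atomic von Neumann algebras. The latter has a bipartite inclusion graph $\Gamma$, possibly with multiple edges. We write $\|\Gamma\|$ for the norm of its adjacency matrix.

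\begin{theorem}\label{t:graphs}
Let $P\subseteq Q$ be II$_1$ factors with $[Q:P]=d<\infty$, and let $\Gamma$ be a connected countable bipartite graph with at least one edge. Then $\Gamma$ is the inclusion graph of a $W^*$-representation of $P\subseteq Q$ if and only if $\|\Gamma\|^2\leq d$, with equality when $\Gamma$ is a finite tree.
\end{theorem}

\begin{proof}
An atomic inclusion with graph $\Gamma$ has the form $\bigoplus_v\B(K_v)\subseteq\bigoplus_w\B(H_w)$. Here $v$ runs over the even vertices, $w$ over the odd vertices, and $H_w=\bigoplus_{\ep\ni w}K_{\ep^0}$, with edge notation as in section 3. After diagonalising its densities on the multiplicity spaces, any conditional expectation becomes
$$x\mapsto\Big(\sum_{\ep\ni v}\gamma_\ep x_{\ep,\ep}\Big)_v,\qquad\gamma_\ep>0,\quad\sum_{\ep\ni v}\gamma_\ep=1.$$
For each $\ep\ni w$, choose partial isometries in $\B(H_w)$ whose initial spaces lie in the summand $\ep$ and whose final projections sum to $1$. Multiplied by $\gamma_\ep^{-1/2}$, these form a possibly infinite basis, from which the index may be computed \cite{bdh}. Thus index $d$ requires
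\begin{equation}\label{e:weights}
\sum_{\ep\ni v}\gamma_\ep=1\quad(v\text{ even}),\qquad\sum_{\ep\ni w}\gamma_\ep^{-1}=d\quad(w\text{ odd}).
\end{equation}

Conversely, assume \eqref{e:weights}. Then $d^{-1}\leq\gamma_\ep\leq1$ and all degrees are at most $d$. Take $K_v=\ell^2$, so that one partial isometry for each edge suffices. Divide the edges into finitely many classes, each containing at most one edge at each even vertex. Summing over each class gives a finite basis. We obtain a properly infinite inclusion of index $d$, and Theorem \ref{t:main} supplies the $W^*$-representation.

It remains to decide when \eqref{e:weights} can be solved; compare \cite{dy}. Put $\delta=\sqrt d$. Given a solution, sum the inequalities
$$2|\xi(\ep^0)\xi(\ep^1)|\leq\delta\gamma_\ep|\xi(\ep^0)|^2+(\delta\gamma_\ep)^{-1}|\xi(\ep^1)|^2$$
over all edges to get $\|\Gamma\|\leq\delta$. On a tree there is a positive function $h$ with $h(\ep^1)=\delta\gamma_\ep h(\ep^0)$, and it is an eigenvector with eigenvalue $\delta$. For a finite tree, the Perron--Frobenius theorem gives $\|\Gamma\|=\delta$.

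In the other direction, a positive eigenvector $h$ with eigenvalue $\delta$ yields the solution $\gamma_\ep=h(\ep^1)/(\delta h(\ep^0))$. This covers finite trees of norm $\delta$. Suppose that $\Gamma$ is infinite and $\|\Gamma\|\leq\delta$. For $\delta'>\delta$, normalise the columns of the positive matrix $(\delta'-\Gamma)^{-1}$ at a fixed vertex. Their values at adjacent vertices have ratio at most $\delta'$. So a subsequence converges pointwise as the column index leaves every finite set and $\delta'\downarrow\delta$. The limit is the required $h$.

Finally, let $\Gamma$ be finite with $\|\Gamma\|\leq\delta$, and let $\ep_0$ lie on a cycle of length $m\geq2$. In the adjacency matrix, give $\ep_0$ the weight $\theta\geq1$ from its even end and $\theta^{-1}$ from its odd end. The Perron--Frobenius eigenvalue is continuous in $\theta$, equals $\|\Gamma\|$ at $\theta=1$, and is at least $\theta^{1/m}$. So it equals $\delta$ for some $\theta$. Define $\gamma_\ep$ from the corresponding eigenvector as before, with an additional factor $\theta$ for $\ep=\ep_0$.
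\end{proof}

\section{Chromatic Numbers of Infinite Quantum Graphs}

Dense coding is governed by the integers in $\I_d$. Colouring is governed by the integers $n$ for which $d$ lies in $\I_n$. Put
$$\nu(d)=\min\{n\in\N\mid d\in\I_n\}.$$
If $d$ is an integer, then $\nu(d)=d$. Any other index satisfies $d>2$, since $0<g(1)\in\Lc_d$ forces $1-1/d\geq1/d$. For such $d$, the condition that $n\geq4$ and $d\leq\frac12(n+\sqrt{n^2-4n})$ is equivalent to $n\geq d^2/(d-1)$. The remaining points of $\I_n$ are rational, and none lies strictly between $n-1$ and $n$. Hence, for a non-integer index $d$,
\begin{equation}\label{e:nu}
\lceil d\rceil+1\leq\nu(d)\leq\Big\lceil\frac{d^2}{d-1}\Big\rceil\leq\lceil d\rceil+2,
\end{equation}
and the middle inequality is an equality when $d$ is irrational.

Let $E'=d^{-1}T:N'\to M'$ be the dual conditional expectation, with commutants taken in $\B(L^2(M))$. For $\C\subseteq M_k(\C)$ it completely depolarises Alice's system. Writing $E'$ as an average of $n$ conjugations by unitaries of $M$ therefore generalises a one-time pad with $n$ equiprobable keys \cite{amtw}.

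\begin{theorem}\label{t:pad}
Let $(N\subseteq M,E)$ have index $d$, with $N$ properly infinite, and let $n\in\N$. The following are equivalent:
\begin{enumerate}
\item $d\in\I_n$;
\item $M$ has an orthonormal basis over $N$ consisting of $n$ isometries;
\item $d1$ is a sum of $n$ projections on some non-zero Hilbert space;
\item there are unitaries $u_1,\dots,u_n\in M$ with $E'(y)=\frac1n\sum_ku_kyu_k^*$ for all $y\in N'$.
\end{enumerate}
In (4) one may take $u_k=u^k$, where $u^n=1$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Apply Lemma \ref{l:complete} to $N\subseteq M$, with $n$ in place of $d$. We obtain a properly infinite inclusion $(\wt N\subseteq\wt M,\wt E)$ of index $n$, with $N=z\wt N$ and $M=z\wt Mz$. There is $r\in\wt M$ such that $rr^*=z$ and $r^*r\geq z$ is central in $\wt M$. By Theorem \ref{t:basis}, $\wt M$ has an orthonormal basis of unitaries $w_1,\dots,w_n$.

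Put $v_a=rw_az\in M$. Then $v_a^*v_b=zw_a^*w_bz$, so the $v_a$ are orthonormal isometries of $M$. For $x\in M$ we have $\wt E(w_a^*r^*x)=zE(v_a^*x)$, because $x=xz$ and $z$ is central in $\wt N$. Hence
$$x=rr^*x=\sum_arw_a\wt E(w_a^*r^*x)=\sum_av_aE(v_a^*x).$$

$(2)\Rightarrow(3)$. We have $\sum_av_av_a^*=\Ind E=d1$.

$(3)\Rightarrow(1)$. Let $\sum_aR_a=d1$ on $K$, which we may take to be separable. The averaging expectation $\B(K)\ten\C^n\to\B(K)$ has index $n$, and maps the projection $(1-R_a)_a$ to $(1-d/n)1$. Apply Lemma \ref{l:tower}.

$(2)\Rightarrow(4)$. Theorem \ref{t:main} gives an embedding $\pi$ of $(M\subseteq M_1,E_1)$ in $(N\subseteq M,E)$. The projections $p_a=\pi(v_aev_a^*)$ form a PVM in $M$, and $dE(p_a)=\pi(v_av_a^*)$ is a projection. So $\sqrt d\,p_ae$ is a partial isometry. Its range projection $dp_aep_a$ lies below $p_a$ and has the same image under $E_1$, whence $dp_aep_a=p_a$. With $u=\sum_a\exp(2\pi ia/n)p_a$ we get
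$$\sum_{k=1}^nu^keu^{-k}=n\sum_ap_aep_a=\frac nd1.$$
Thus $\{\sqrt{d/n}\,u^k\}_{k=1}^n$ is a basis. Computing $E'$ in this basis gives (4).

$(4)\Rightarrow(1)$. Take $y=e$. The averaging expectation maps the projection $(u_keu_k^*)_k$ to $E'(e)=d^{-1}1$. So $d^{-1}\in\Lc_n$ by Lemma \ref{l:tower}, and $d\in\I_n$ by \eqref{e:recip}.
\end{proof}

\begin{remark}
Unequal probabilities save at most one key. Suppose that $E'$ is a convex combination of $n$ conjugations by unitaries $u_k\in M$. Then $\sum_kc_ku_keu_k^*=1$, with $c_k\geq0$ and $\sum_kc_k=d$. So $G=[\sqrt{c_kc_l}\,E(u_k^*u_l)]$ is a projection in $M_n(N)$, and $1-G$ has diagonal entries $(1-c_k)1$. The norm of a positive operator matrix is at most the sum of the norms of its diagonal entries. Hence either $n=d$ or $n\geq d+1$, and \eqref{e:nu} applies.
\end{remark}

In the proof of \cite[Theorem 5.8]{cckl}, the edge space of the quantum graph $(M,N',\B(L^2(M)))$ is identified with $\ker E$. In this form, the definition of a colouring from \cite{bgh,cckl} makes sense in infinite dimensions.

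\begin{definition}
Let $L$ be a non-zero von Neumann algebra. An \emph{$(L,c)$ colouring} of $\mathcal G=(M,N',\B(L^2(M)))$ is a PVM $\{P_a\}_{a=1}^c$ in $N'\oten L$ such that
$$P_a(x\ten1)P_a=0,\qquad x\in\ker E,\quad a=1,\dots,c.$$
We write $\chi_{loc}(\mathcal G)$, $\chi_q(\mathcal G)$ and $\chi_{qc}(\mathcal G)$ for the least possible $c$ when $L$ is $\C$, finite-dimensional and tracial, respectively.
\end{definition}

\begin{theorem}\label{t:chrom}
Let $(N\subseteq M,E)$ have index $d$. Every colouring of $\mathcal G$ uses at least $\nu(d)$ colours, and there is a $(\B(\ell^2),\nu(d))$ colouring. If $N$ is properly infinite, then
$$\chi_{loc}(\mathcal G)=\chi_q(\mathcal G)=\chi_{qc}(\mathcal G)=\nu(d).$$
\end{theorem}

\begin{proof}
For the lower bound we start as in \cite{bgh,cckl}. A colouring satisfies $P_a(x\ten1)P_a=(E(x)\ten1)P_a$ for all $x\in M$. Let $\{\lambda_i\}$ be a basis, and put $R_a=\sum_i(\lambda_i\ten1)P_a(\lambda_i^*\ten1)$. Then
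$$R_a^2=\sum_{i,j}(\lambda_iE(\lambda_i^*\lambda_j)\ten1)P_a(\lambda_j^*\ten1)=R_a,\qquad\sum_{a=1}^cR_a=d1.$$
The proof of $(3)\Rightarrow(1)$ in Theorem \ref{t:pad} now gives $d\in\I_c$, so $c\geq\nu(d)$.

Let $N$ be properly infinite and $n=\nu(d)$. Take an orthonormal basis of isometries $v_1,\dots,v_n$ from Theorem \ref{t:pad}. Put $v_a'=Jv_aJ\in M'$ and
$$P_a=v_a'ev_a'^*=Jv_aev_a^*J.$$
This is a PVM in $JM_1J=N'$. For $x\in\ker E$ we have $v_a'^*xv_a'=x$, and therefore $P_axP_a=v_a'exev_a'^*=0$.

For arbitrary $N$, take the basis $\{v_a\}$ for $N\oten\B(\ell^2)\subseteq M\oten\B(\ell^2)$. Repeat the last paragraph on $L^2(M)\ten\ell^2$, with $e\ten1$ in place of $e$, and with $J$ tensored with complex conjugation.
\end{proof}

\begin{example}
An inclusion of type III factors with the Fibonacci index $d=\frac12(3+\sqrt5)\approx2.62$ has chromatic number $5$. At the Haagerup index $\frac12(5+\sqrt{13})\approx4.30$ the chromatic number is $6$.
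\end{example}

\begin{remark}\label{r:finite}
The last assertion of Theorem \ref{t:chrom} can fail for II$_1$ factors. Let $E$ preserve the trace $\tau$, let $\tau'$ be the trace of $N'$, and suppose that $\{P_a\}$ is a colouring with $(L,\tau_L)$ tracial. For $x\in N'\cap M$ we have $E(x)=\tau(x)1$, so
$$\tau'(x)=\sum_a(\tau'\ten\tau_L)(P_a(x\ten1)P_a)=\tau(x).$$
Thus $N\subseteq M$ is extremal. Consequently, the quantum graph of a non-extremal II$_1$ subfactor has $\chi_{qc}=\infty$, although $\nu(d)$ colours suffice with the ancilla $\B(\ell^2)$.
\end{remark}

\section{Outlook}

For properly infinite algebras, the index alone decides the existence of unitary bases, the number of dense coding messages and the chromatic numbers. The following questions remain.
\begin{enumerate}
\item Do Theorem \ref{t:basis}, Corollary \ref{c:pvm} and the equalities in Theorem \ref{t:chrom} hold for all extremal II$_1$ subfactors? This contains Popa's question. Our necessary conditions apply there, and Remark \ref{r:finite} shows that extremality is needed. Our construction does not apply: for $d\geq4$ the path of section 3 is infinite, and the construction needs infinitely many summands.
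\item When $\nu(d)=\lceil d\rceil+2$, can unequal probabilities reduce the one-time pad to $\lceil d\rceil+1$ keys?
\item Is there a version of Theorem \ref{t:main} for finite-index inclusions of purely infinite simple $C^*$-algebras, subject to conditions on $K$-theory?
\end{enumerate}

\end{document}
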